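\documentclass[reqno, centertags, 11pt]{amsart}
\usepackage{geometry, enumerate, amssymb, hyperref}

\newcommand{\alga}{\mathbf A}
\newcommand{\algh}{\mathbf H}
\newcommand{\two}{\mathbf 2}
\newcommand{\CHA}{\mathcal{CHA}}
\newcommand{\HA}{\mathcal{HA}}
\newcommand{\CHL}{\mathrm{CHL}}
\newcommand{\IL}{\mathrm{IL}}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{A short proof that intuitionistic logic is a connexive logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Fazio, Ledda and Paoli that connexive Heyting algebras are term equivalent to Heyting algebras, and that Connexive Heyting Logic is deductively equivalent to intuitionistic logic. In one direction, two chains of three implications determine the connexive arrow. In the other, truth tables and a restricted rule of conditional proof verify the axioms. The argument also shows that one of the five defining identities is redundant, and that Boethius' law can be replaced by $0\to 1\approx 0$.
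\end{abstract}

\maketitle

\section{Introduction}

A logic is called \emph{connexive} \cite{Wansing} when it does not prove $(\varphi\to\psi)\to(\psi\to\varphi)$, but does prove the following classically invalid principles:
\begin{itemize}
\item $\lnot(\varphi\to\lnot\varphi)$ and $\lnot(\lnot\varphi\to\varphi)$ (Aristotle 1 and 2);
\item $(\varphi\to\psi)\to\lnot(\varphi\to\lnot\psi)$ and $(\varphi\to\lnot\psi)\to\lnot(\varphi\to\psi)$ (Boethius 1 and 2).
\end{itemize}
It is \emph{strongly connexive} \cite{Kapsner} when, in addition, no model satisfies $\varphi\to\lnot\varphi$, and no model satisfies both $\varphi\to\psi$ and $\varphi\to\lnot\psi$.

Fazio, Ledda and Paoli \cite{FLP} discovered that intuitionistic logic $\IL$ becomes strongly connexive after a change of primitives. They introduced the variety $\CHA$ of \emph{connexive Heyting algebras} and its logic $\CHL$. Their main theorem says that the definitions
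\[
x\Rightarrow y:=x\to(x\land y),\qquad x\to y:=(x\Rightarrow y)\land(\lnot x\Rightarrow\lnot y)
\]
yield a term equivalence between $\CHA$ and the variety $\HA$ of Heyting algebras, and a deductive equivalence between $\CHL$ and $\IL$. Their proof draws on ten laws of Sankappanavar's semi-Heyting algebras \cite{Sanka} and on a further list of twenty-two laws of $\CHA$. It obtains the Heyting arrow from a quaternary deductive term, and it checks the connexive axioms in Heyting algebras by a series of separate computations. As the authors point out, the step through the deductive term can be replaced by a result of Abad, Cornejo and D\'iaz Varela \cite[Lm.~4.1]{ACD}, by which $x\to(x\land y)$ is a Heyting implication in every semi-Heyting algebra. This does not shorten the rest of the proof.

Two later papers are close to our subject. Fazio and St.~John \cite{FSJ} show that $(x\Rightarrow y)\land(y\Rightarrow\lnot\lnot x)$ satisfies the connexive principles in an $\mathrm{FL_e}$-algebra exactly when the algebra has the Glivenko property relative to Boolean algebras. The idea that Glivenko's theorem is responsible for connexivity is thus theirs. Cornejo and Sankappanavar \cite{CS} prove that, in semi-Heyting algebras, Aristotle's laws amount to $0\to1\approx0$, and they establish a three-valued version of the deductive equivalence. We know of no proof of the full theorem other than the one in \cite{FLP}.

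In this paper we prove that theorem directly from the original axioms, using no result of the papers just mentioned. The proof has two parts.
\begin{itemize}
\item In a connexive Heyting algebra, $\to$ is transitive, and $c\land a=c\land b$ implies $c\leq a\to b$. The latter fact gives the Heyting arrow at once. The formula for $a\to b$ then comes from transitivity along the two sequences
\[
0,\ a,\ b,\ 1\qquad\text{and}\qquad a,\ a\land b,\ \lnot\lnot a\land b,\ b,
\]
one for each inequality.
\item In a Heyting algebra, the defined arrow admits conditional proof, provided that the conclusion is classically valid when $\to$ is read as the biconditional. The connexive axioms pass this test, and once their antecedents are moved to the left there is next to nothing to prove.
\end{itemize}

The paper is organised as follows. Section \ref{prelim} fixes the terminology and recalls Glivenko's theorem. Section \ref{algebras} proves the term equivalence, and Section \ref{logic} derives the deductive equivalence for the Hilbert-style calculus of \cite{FLP}. Section \ref{concl} compares the two proofs. Numbered references to \cite{FLP} follow its arXiv version.

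\section{Preliminaries}\label{prelim}

\subsection{Equivalence of logics}

We use two languages of type $\langle 2,2,2,0,0\rangle$, namely $\mathcal L_{CH}=\{\land,\lor,\to,0,1\}$ and $\mathcal L_H=\{\land,\lor,\Rightarrow,0,1\}$. The formula $\lnot x$ abbreviates $x\to0$ in the former and $x\Rightarrow0$ in the latter. For a variety $\mathcal V$ in either language, the \emph{$1$-assertional logic} $\mathrm L_{\mathcal V}$ is defined by letting $\Gamma\vdash_{\mathrm L_{\mathcal V}}\varphi$ when every assignment in a member of $\mathcal V$ that sends all of $\Gamma$ to $1$ also sends $\varphi$ to $1$. A \emph{translation} is a map on formulas that fixes the variables and replaces each connective by a fixed term. The notion of equivalence is that of \cite{FLP}.

\begin{definition}\label{def:equiv}
Logics $\mathrm L_1$ and $\mathrm L_2$ are \emph{deductively equivalent} via translations $\tau$, from $\mathrm L_1$ to $\mathrm L_2$, and $\rho$, from $\mathrm L_2$ to $\mathrm L_1$, when:
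\begin{enumerate}
\item $\Gamma\vdash_{\mathrm L_1}\varphi$ iff $\tau(\Gamma)\vdash_{\mathrm L_2}\tau(\varphi)$, for every set $\Gamma\cup\{\varphi\}$ of formulas of $\mathrm L_1$;
\item $\tau(\rho(\psi))\dashv\vdash_{\mathrm L_2}\psi$, for every formula $\psi$ of $\mathrm L_2$.
\end{enumerate}
\end{definition}

\subsection{Heyting algebras}

A \emph{Heyting algebra} is a bounded lattice with an operation $\Rightarrow$ such that $c\leq a\Rightarrow b$ iff $c\land a\leq b$. In particular,
\begin{equation}\label{eq:neg}
c\leq\lnot a\Rightarrow\lnot b\quad\text{iff}\quad c\land\lnot a\land b=0.
\end{equation}
We take three textbook facts for granted \cite{Rasiowa}: Heyting algebras are distributive, their congruences correspond to their lattice filters via $\theta\mapsto1/\theta$, and $\IL=\mathrm L_{\HA}$. We also need Glivenko's theorem \cite{Glivenko}, whose usual proof we include. Let $\two$ be the two-element Heyting algebra.

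\begin{lemma}\label{lem:gliv}
If an $\mathcal L_H$-formula $\varphi$ is identically $0$ in $\two$, it is identically $0$ in every Heyting algebra.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ takes a value $a\neq0$ in $\algh$, and let $F$ be a maximal proper filter containing $a$. The only proper filter of $\algh/F$ is $\{1\}$, so $\algh/F\cong\two$. Under the induced assignment, $\varphi$ takes the value $1$ in this quotient.
\end{proof}

\section{Connexive Heyting algebras}\label{algebras}

\subsection{Definition and elementary properties}

\begin{definition}[\cite{FLP}]\label{def:cha}
A \emph{connexive Heyting algebra} is a bounded distributive lattice with a binary operation $\to$ satisfying:
\begin{description}
\item[C1] $(x\to y)\to((y\to z)\to(x\to z))\approx1$;
\item[C2] $(x\to y)\to\lnot(x\to\lnot y)\approx1$;
\item[C3] $x\land(x\to y)\approx x\land y$;
\item[C4] $x\to y\leq(z\land x)\to(z\land y)$;
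\item[C5] $x\to y\leq(z\lor x)\to(z\lor y)$.
\end{description}
\end{definition}

The next lemma contains all the arithmetic we need. Its items are known, explicitly or implicitly, from \cite{Sanka, FLP}. In particular, the argument for (3) is adapted from the proof of \cite[Lm.~2]{FLP}.

\begin{lemma}\label{lem:arit}
For $\alga\in\CHA$ and $a,b,c\in A$:
\begin{enumerate}
\item $1\to a=a$, and if $a\to b=1$ then $a\leq b$;
\item $(a\to b)\land(b\to c)\leq a\to c$;
\item if $c\land a=c\land b$, then $c\leq a\to b$;
\item $a\to\lnot\lnot a=1$;
\item $0\to1=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both claims are immediate from C3.

(2) By C1 and (1), $a\to b\leq(b\to c)\to(a\to c)$. Meet both sides with $b\to c$ and use C3.

(3) We have $c=1\to c$ and $c\leq c\to1$ by C3. Hence C4 gives $c\leq a\to(a\land c)$ and $c\leq(b\land c)\to b$. Since $a\land c=b\land c$, item (2) applies.

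(4) By (1), this is C1 with $x:=1$, $y:=a$, $z:=0$.

(5) We have $\lnot1=0$ by (1) and $0\to0=1$ by (3). So C2 gives $0\to1\leq\lnot(0\to\lnot1)=\lnot1=0$.
\end{proof}

\subsection{Term equivalence with Heyting algebras}

For $\alga\in\CHA$, put $a\Rightarrow b:=a\to(a\land b)$ and $\HH(\alga):=\langle A,\land,\lor,\Rightarrow,0,1\rangle$. Since $a\Rightarrow0=a\to0$, the notation $\lnot a$ is unambiguous.

\begin{theorem}\label{thm:H}
If $\alga\in\CHA$, then $\HH(\alga)$ is a Heyting algebra, and for all $a,b\in A$,
\[
a\to b=(a\Rightarrow b)\land(\lnot a\Rightarrow\lnot b).
\]
\end{theorem}

\begin{proof}
If $c\leq a\Rightarrow b$, then $c\land a\leq b$ by C3. If $c\land a\leq b$, then $c\land a=c\land(a\land b)$, so $c\leq a\Rightarrow b$ by Lemma \ref{lem:arit}.(3). Thus $\HH(\alga)$ is a Heyting algebra.

Put $d:=\lnot a\Rightarrow\lnot b$. By C3, $a\to b\leq a\Rightarrow b$. By items (3), (2) and (5) of Lemma \ref{lem:arit}, in this order,
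\[
\lnot a\land(a\to b)\land b\ \leq\ (0\to a)\land(a\to b)\land(b\to1)\ \leq\ 0\to1\ =\ 0.
\]
So $a\to b\leq d$ as well, by \eqref{eq:neg}.

For the reverse inequality, put $e:=\lnot\lnot a\land b$. By \eqref{eq:neg} we have $d\land b\leq\lnot\lnot a$, that is, $d\land e=d\land b$. Therefore:
\begin{align*}
a\Rightarrow b&=a\to(a\land b)&&\text{by definition;}\\
1&=(a\land b)\to e&&\text{by Lm.~\ref{lem:arit}.(4) and C4;}\\
d&\leq e\to b&&\text{by Lm.~\ref{lem:arit}.(3).}
\end{align*}
Taking the meet of these three lines and using Lemma \ref{lem:arit}.(2), we get $(a\Rightarrow b)\land d\leq a\to b$.
\end{proof}

Conversely, for $\algh\in\HA$, put $a\to b:=(a\Rightarrow b)\land(\lnot a\Rightarrow\lnot b)$ and $\CC(\algh):=\langle H,\land,\lor,\to,0,1\rangle$. Since $\lnot a\leq\lnot(a\land b)$, we have
\begin{equation}\label{eq:back}
a\to(a\land b)=a\Rightarrow(a\land b)=a\Rightarrow b.
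\end{equation}
Taking $b=0$ shows that the two negations agree here too. Moreover, by \eqref{eq:neg},
\begin{equation}\label{eq:res}
c\leq a\to b\quad\text{iff}\quad c\land a\leq b\ \text{ and }\ c\land\lnot a\land b=0.
\end{equation}

In $\CC(\two)$ the arrow is the biconditional: $a\to b=1$ iff $a=b$. We call an inequality between $\mathcal L_{CH}$-formulas \emph{classical} if it holds in $\CC(\two)$. The second item below is the rule of conditional proof announced in the introduction.

\begin{lemma}\label{lem:cp}
Let $\algh\in\HA$, and let $\varphi,\psi,\chi$ be $\mathcal L_{CH}$-formulas.
\begin{enumerate}
\item If $\varphi\leq0$ is classical, then it holds in $\CC(\algh)$.
\item Suppose that $\chi\leq\varphi\to\psi$ is classical. Then $\chi\land\varphi\leq\psi$ is classical too, and if it holds in $\CC(\algh)$, so does $\chi\leq\varphi\to\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
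(1) Unfold the definition of $\to$ in $\varphi$ and apply Lemma \ref{lem:gliv}.

(2) In $\CC(\two)$, the formulas $\varphi$ and $\psi$ have the same value whenever $\chi$ has value $1$. So $\chi\land\varphi\leq\psi$ and $\chi\land\lnot\varphi\land\psi\leq0$ are both classical. The latter holds in $\CC(\algh)$ by (1), and the claim follows from \eqref{eq:res}.
\end{proof}

\begin{theorem}\label{thm:C}
If $\algh\in\HA$, then $\CC(\algh)\in\CHA$.
\end{theorem}

\begin{proof}
By \eqref{eq:res}, $a\land(a\to b)\leq b$ and $a\land b\leq a\to b$. This gives C3.

Read each identity $\varphi\approx1$ as $1\leq\varphi$. Then the other four axioms are classical. Indeed, in $\CC(\two)$:
\begin{itemize}
\item $x=y$ iff $y\to z=x\to z$, which gives C1;
\item $x=y$ iff $x\neq\lnot y$, which gives C2;
\item $x=y$ implies $z\land x=z\land y$ and $z\lor x=z\lor y$, which gives C4 and C5.
\end{itemize}
Apply Lemma \ref{lem:cp}.(2) three times to C1, twice to C2 (recall that $\lnot\varphi$ is $\varphi\to0$), and once to each of C4 and C5. What remains to be checked in $\CC(\algh)$ is, respectively:
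\begin{align*}
(x\to y)\land(y\to z)\land x&\leq z,\\
(x\to y)\land(x\to\lnot y)&\leq0,\\
(x\to y)\land(z\land x)&\leq z\land y,\\
(x\to y)\land(z\lor x)&\leq z\lor y.
\end{align*}
The second inequality is classical, so it holds by Lemma \ref{lem:cp}.(1). The other three follow from $a\land(a\to b)\leq b$, together with distributivity for the last.
\end{proof}

\begin{theorem}\label{thm:term}
The maps $\HH$ and $\CC$ are mutually inverse. Hence $\CHA$ is term equivalent to $\HA$.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:H} and \ref{thm:C}, $\HH$ maps $\CHA$ into $\HA$ and $\CC$ maps $\HA$ into $\CHA$. We have $\CC(\HH(\alga))=\alga$ by Theorem \ref{thm:H}, and $\HH(\CC(\algh))=\algh$ by \eqref{eq:back}.
\end{proof}

The proof also yields a shorter equational basis.

\begin{corollary}\label{cor:basis}
A bounded lattice with a binary operation $\to$ is a connexive Heyting algebra iff it satisfies C1, C3, C4 and $0\to1\approx0$.
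\end{corollary}

\begin{proof}
Necessity follows from Lemma \ref{lem:arit}.(5). For sufficiency, observe that the proofs of Lemma \ref{lem:arit} and Theorem \ref{thm:H} use neither C5 nor distributivity, and use C2 only to obtain $0\to1=0$. So any algebra $\alga$ with the stated properties satisfies $\HH(\alga)\in\HA$ and $\alga=\CC(\HH(\alga))$. By Theorem \ref{thm:C}, $\alga\in\CHA$.
\end{proof}

\section{Connexive Heyting Logic}\label{logic}

We now pass from the algebras to the logic. This step uses only standard methods.

\subsection{An axiomatic calculus}

In $\mathcal L_{CH}$, let $\varphi\Rightarrow\psi$ abbreviate $\varphi\to(\varphi\land\psi)$, and let $\varphi\Leftrightarrow\psi$ abbreviate $(\varphi\Rightarrow\psi)\land(\psi\Rightarrow\varphi)$. By \emph{positive logic} we mean the $\{\land,\lor,\Rightarrow,1\}$-fragment of $\IL$.

\begin{definition}[\cite{FLP}]
$\CHL$ is the logic of the following Hilbert-style calculus:
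\begin{description}
\item[CHL1] axiom schemata and rules for positive logic, with the defined connective $\Rightarrow$ as implication;
\item[CHL2] $\lnot(0\land\varphi)$;
\item[CHL3] $\lnot\varphi\Rightarrow(0\to\varphi)$;
\item[CHL4] $(\varphi\to\psi)\Rightarrow(\varphi\Rightarrow\psi)$;
\item[CHL5] $(\varphi\to\psi)\to((\psi\to\chi)\to(\varphi\to\chi))$;
\item[CHL6] $(\varphi\to\psi)\to\lnot(\varphi\to\lnot\psi)$;
\item[CHL7] from $\varphi\Leftrightarrow\psi$, infer $(\varphi\to\chi)\Rightarrow(\psi\to\chi)$ and $(\chi\to\varphi)\Rightarrow(\chi\to\psi)$;
\item[CHL8] $(\varphi\land\psi)\Rightarrow(\varphi\land(\varphi\to\psi))$;
\item[CHL9] $(\varphi\to\psi)\Rightarrow((\varphi\land\chi)\to(\psi\land\chi))$;
\item[CHL10] $(\varphi\to\psi)\Rightarrow((\varphi\lor\chi)\to(\psi\lor\chi))$.
\end{description}
\end{definition}

\begin{theorem}\label{thm:compl}
$\CHL$ is the $1$-assertional logic of $\CHA$.
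\end{theorem}

\begin{proof}
For soundness, let $\alga\in\CHA$. By Theorem \ref{thm:H}, $\Rightarrow$ is a Heyting implication on $\alga$, so that $a\Rightarrow b=1$ iff $a\leq b$. The same theorem covers CHL1, CHL2 and CHL4. Lemma \ref{lem:arit}.(3) gives CHL3. The rule CHL7 is sound because $a\Leftrightarrow b=1$ forces $a=b$. Finally, CHL5, CHL6, CHL8, CHL9 and CHL10 follow from C1--C5, respectively.

For completeness we use the Lindenbaum--Tarski construction. Fix $\Gamma$, and write $\varphi\preceq\psi$ for $\Gamma\vdash_{\CHL}\varphi\Rightarrow\psi$. By CHL1 this is a preorder. By CHL1 and CHL7, the associated equivalence relation is a congruence of the formula algebra. Let $\alga$ be the quotient. By CHL1, $\alga$ is a distributive lattice whose order is induced by $\preceq$. Its top element is the class of $1$, which consists exactly of the consequences of $\Gamma$. From CHL2 and CHL3 we derive $0\to(0\land\varphi)$, which is the formula $0\Rightarrow\varphi$. So the class of $0$ is the bottom element.

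CHL4 and CHL8 give the two halves of C3, while CHL5, CHL6, CHL9 and CHL10 give C1, C2, C4 and C5. Thus $\alga\in\CHA$. The quotient map sends $\Gamma$ to $1$, and it sends $\varphi$ to $1$ only if $\Gamma\vdash_{\CHL}\varphi$.
\end{proof}

\subsection{Deductive equivalence with intuitionistic logic}

\begin{theorem}\label{thm:main}
$\CHL$ and $\IL$ are deductively equivalent via the translations $\tau,\rho$ that fix $\land,\lor,0,1$ and satisfy
\begin{align*}
\tau(\varphi\to\psi)&=(\tau(\varphi)\Rightarrow\tau(\psi))\land(\lnot\tau(\varphi)\Rightarrow\lnot\tau(\psi)),\\
\rho(\varphi\Rightarrow\psi)&=\rho(\varphi)\to(\rho(\varphi)\land\rho(\psi)).
\end{align*}
\end{theorem}

\begin{proof}
By induction on formulas, $\tau(\varphi)^{\algh}=\varphi^{\CC(\algh)}$ for $\algh\in\HA$, and $\rho(\psi)^{\alga}=\psi^{\HH(\alga)}$ for $\alga\in\CHA$. By Theorem \ref{thm:term}, the members of $\CHA$ are exactly the algebras $\CC(\algh)$. Hence $\Gamma\vdash_{\mathrm L_{\CHA}}\varphi$ iff $\tau(\Gamma)\vdash_{\mathrm L_{\HA}}\tau(\varphi)$. In view of Theorem \ref{thm:compl}, this is condition (1) of Definition \ref{def:equiv}. Condition (2) holds because, for every $\algh\in\HA$,
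\[
\tau(\rho(\psi))^{\algh}=\rho(\psi)^{\CC(\algh)}=\psi^{\HH(\CC(\algh))}=\psi^{\algh}.\qedhere
\]
\end{proof}

The same tools recover the connexive character of $\CHL$. Here a model is an assignment in a nontrivial connexive Heyting algebra, and it satisfies the formulas that it sends to $1$.

\begin{corollary}
$\CHL$ is strongly connexive.
\end{corollary}

\begin{proof}
The formulas $x\to\lnot x$, $\lnot x\to x$ and $(x\to y)\land(x\to\lnot y)$ are identically $0$ in $\CC(\two)$. By Lemma \ref{lem:cp}.(1) and Theorem \ref{thm:term}, they are identically $0$ throughout $\CHA$. This gives Aristotle 1 and 2 and both unsatisfiability conditions. Boethius 1 is CHL6. Boethius 2 holds in $\CC(\two)$, and two applications of Lemma \ref{lem:cp}.(2) reduce it to $(x\to\lnot y)\land(x\to y)\leq0$. Lastly, if $\algh$ is the chain $0<a<1$, then $(a\to1)\to(1\to a)=1\to a=a\neq1$ in $\CC(\algh)$.
\end{proof}

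\section{Conclusions}\label{concl}

We close by recording what each step replaces in \cite{FLP}, and what it owes to that paper.

\begin{itemize}
\item \emph{The Heyting arrow.} Residuation is read off Lemma \ref{lem:arit}.(3). There is no need to show first that the algebras are semi-Heyting, or to study their congruences.

\item \emph{Recovering the connexive arrow.} The two chains in Theorem \ref{thm:H} replace the proof of \cite[Thm.~10]{FLP}, along with the prefixing law and the identity $0\to x\approx x\to0$ on which it depends. The device of applying C4 to $a\to\lnot\lnot a=1$ is taken from that proof, and \eqref{eq:res} is a form of its property P1.

\item \emph{Verifying the axioms.} Lemma \ref{lem:cp} treats C1, C2, C4 and C5 at once. It replaces the computations of \cite[Thm.~9]{FLP}, as well as the preliminary reduction of C1 to an inequality, which rests on the laws $\lnot(x\to y)\approx\lnot(y\to x)$ and $\lnot(x\to y)\approx x\to\lnot y$. That $\to$ becomes the biconditional in the Boolean case is observed in \cite[Sec.~3.4]{FLP}, as a consequence of the term equivalence. Here, in line with \cite{FSJ}, it is the starting point.

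\item \emph{The calculus.} A direct Lindenbaum--Tarski argument replaces the appeal to a general axiomatisation theorem for the logics of point regular varieties.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{ACD} Abad M., Cornejo J.M., D\'iaz Varela J.P., ``Semi-Heyting algebras term-equivalent to G\"odel algebras'', \emph{Order}, 30, 2013, pp.~625--642.

\bibitem{CS} Cornejo J.M., Sankappanavar H.P., ``Connexive logics and connexive semi-Heyting algebras'', arXiv:2511.22127, 2025.

\bibitem{FLP} Fazio D., Ledda A., Paoli F., ``Intuitionistic logic is a connexive logic'', \emph{Studia Logica}, 112, 2024, pp.~95--139; arXiv:2208.14715.

\bibitem{FSJ} Fazio D., St.~John G., ``Connexive implications in substructural logics'', \emph{Review of Symbolic Logic}, 17, 3, 2024, pp.~878--909; arXiv:2209.02830.

\bibitem{Glivenko} Glivenko V., ``Sur quelques points de la logique de M.~Brouwer'', \emph{Acad\'emie Royale de Belgique, Bulletins de la Classe des Sciences}, 15, 1929, pp.~183--188.

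\bibitem{Kapsner} Kapsner A., ``Strong connexivity'', \emph{Thought}, 1, 2, 2012, pp.~141--145.

\bibitem{Rasiowa} Rasiowa H., \emph{An Algebraic Approach to Non-Classical Logics}, North-Holland, Amsterdam, 1974.

\bibitem{Sanka} Sankappanavar H.P., ``Semi-Heyting algebras: An abstraction from Heyting algebras'', \emph{Actas del IX Congreso Dr.~Antonio A.R.~Monteiro}, 2007, pp.~33--66.

\bibitem{Wansing} Wansing H., ``Connexive logic'', in E.N.~Zalta (Ed.), \emph{The Stanford Encyclopedia of Philosophy}, Spring 2021 Edition.

\end{thebibliography}
\end{document}
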